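# Weighted estimates for Hodge–Maxwell systems on Reifenberg-flat domains, and the sharp boundary regularity for Hessian bounds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $n\ge2$ and $1\le k\le n-1$. Forms are $\mathbb R^N$-valued, and $\delta$ is the formal adjoint of $d$. A matrix field $E$ is *$\gamma$-elliptic* if $\langle E\xi,\xi\rangle\ge\gamma|\xi|^2$ and $|E|\le1/\gamma$. No symmetry is assumed. For $\gamma$-elliptic $A,B$ and a $k$-form $\omega$ on a bounded open set $\Omega\subset\mathbb R^n$, we study
$$L\omega+\lambda B\omega=f,\qquad L\omega=\delta(A\,d\omega)+B^\top d\,\delta(B\omega),\tag{1}$$
with one of the boundary conditions
$$\text{(T)}\quad \nu\wedge\omega=0,\ \ \nu\wedge\delta(B\omega)=0;\qquad\qquad \text{(N)}\quad \nu\lrcorner B\omega=0,\ \ \nu\lrcorner A\,d\omega=0 .$$

### Previous results

Mahato and Sil [MS] proved, for $1<p<\infty$, $w\in A_p$ and boundary data $\omega_0$, that
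$$\|\omega\|_{W^{r+2,p}_w}\le C\big(\|\omega\|_{L^p_w}+\|f\|_{W^{r,p}_w}+\|\omega_0\|_{W^{r+2,p}_w}\big)\tag{2}$$
when $\partial\Omega\in C^{r+2,1}$, $A\in C^{r,1}$ and $B\in C^{r+1,1}$. This is the best weighted result for (1) that I know. It builds on [Mo, Si, SS]; see also [BSS]. A sequel on discontinuous coefficients is announced in [MS], but I have not seen it.

With less regularity, the following is known.

* For $A=B=I$ and $w=1$, there is an $L^p$ theory on Lipschitz domains for a restricted range of $p$ [MM], and on $C^1$ domains for all $p$ (see [Mon, §2]). Layer potentials treat regular Semmes–Kenig–Toro domains [MMMT]. All these boundaries are rectifiable. Traces on fractal boundaries are studied in [CCRT].
* For divergence-form equations and systems, there are gradient estimates on Reifenberg-flat domains with partially BMO coefficients [BW, DK1], including $A_p$ weights [DK2]. These require an energy that controls the full gradient. The energy of (1) does not, even on $C^1$ domains [Co].
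* There are unweighted results for Maxwell's equations in $\mathbb R^3$ with Sobolev coefficients [AC, Al], and $L^2$-based div–curl estimates for vector fields on Sobolev-class domains [CS].

### Setting

Write $u^0$ for the extension of $u$ by zero. We say that $\nu\wedge u=0$ if $d(u^0)=(du)^0$ in $\mathbb R^n$, and that $\nu\lrcorner v=0$ if $\delta(v^0)=(\delta v)^0$. On Lipschitz domains these are the usual conditions. For forms of any degree, set
$$X^p_w=\{u: u,du\in L^p_w(\Omega),\text{ and }\nu\wedge u=0\text{ in case (T)}\},$$
$$Y^p_w=\{v: v,\delta v\in L^p_w(\Omega),\text{ and }\nu\lrcorner v=0\text{ in case (N)}\}.$$
Then $dX^p_w\subset X^p_w$ and $\delta Y^p_w\subset Y^p_w$. The natural domain of $L$ is
$$D^p_w=\{\omega:\ \omega,\ \delta(B\omega)\in X^p_w,\quad B\omega,\ A\,d\omega\in Y^p_w\}.$$
Its norm is the sum of the $L^p_w$ norms of $\omega$, $d\omega$, $\delta(B\omega)$, $\delta(Ad\omega)$ and $d\delta(B\omega)$. We omit $w$ when $w=1$. We call $\lambda$ an *eigenvalue* if $L+\lambda B$ is not injective on $D^2$.

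**Definition.** A field $E$ is *$\varepsilon$-layered* on a ball $\mathbb B$, in the unit direction $e$, if there are a Lipschitz function $\zeta:\mathbb B\to\mathbb R$ and a measurable $\gamma$-elliptic function $\bar E$ on $\mathbb R$ with
$$|\nabla\zeta-e|\le\varepsilon,\qquad \int|E-\bar E\circ\zeta|\le\varepsilon|\mathbb B|.$$
The integral is over the part of $\mathbb B$ where $E$ is defined.

The pair $(\Omega,E)$ is *$(\varepsilon,R)$-flat* if $E$ is $\gamma$-elliptic and the following hold for all $\rho\le R$.

* $E$ is $\varepsilon$-layered, in some direction, on each ball of radius $\rho$ contained in $\Omega$.
* For each $z\in\partial\Omega$, $E$ is $\varepsilon$-layered on $\mathbb B=\mathbb B_\rho(z)$ in a direction $e=e(z,\rho)$ such that
$$\{x\in\mathbb B:(x-z)\cdot e>\varepsilon\rho\}\subset\Omega\cap\mathbb B\subset\{x\in\mathbb B:(x-z)\cdot e>-\varepsilon\rho\}.\tag{3}$$

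Condition (3) is Reifenberg flatness. It allows $C^1$ domains, Lipschitz domains with small constant, and snowflakes whose boundary has dimension greater than $n-1$. The coefficients may be VMO, small in BMO, or merely measurable across layers.

### New results

**Theorem A (rough domains and coefficients).** Let $1<p<\infty$ and $M\ge1$, and let $s\in(1,2)$ be sufficiently close to $1$ in terms of $n,p,M$. There is $\varepsilon=\varepsilon(n,N,\gamma,s)>0$ with the following property. Suppose $\Omega$ is bounded, $(\Omega,A\oplus B)$ is $(\varepsilon,R)$-flat, and $[w]_{A_p}\le M$. Then for either boundary condition, with all norms in $L^p_w$:

1. For $\lambda>0$, the map $L+\lambda B:D^p_w\to L^p_w$ is an isomorphism, and the solution of (1) satisfies
$$\lambda\|\omega\|+\sqrt\lambda\,\big(\|d\omega\|+\|\delta(B\omega)\|\big)+\|\delta(Ad\omega)\|+\|d\delta(B\omega)\|\le C\|f\|,$$
where $C=C(n,N,\gamma,p,M,s,\operatorname{diam}\Omega/R)$.
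2. For every $\lambda\in\mathbb R$, this map is Fredholm of index zero, with the same kernel as on $D^2$. Every solution $\omega\in D^s$ of (1) with $f\in L^p_w$ lies in $D^p_w$, and $\|\omega\|_{D^p_w}\le C_\lambda(\|f\|+\|\omega\|)$. The last term can be dropped if $\lambda$ is not an eigenvalue. The constants are uniform in $w$.
3. Every $f\in L^p_w$ has a bounded Hodge decomposition $f=B^\top d\sigma+\delta\beta+h$. Here $\sigma\in X^p_w$, $\beta\in Y^p_w$, and $h$ belongs to the finite-dimensional space $\mathcal H=\{h\in D^2:dh=0,\ \delta(Bh)=0\}$.

For full derivatives, call $(m,q)$, with $q<\infty$, *admissible* for $(p,w)$ if either

* **(a)** $q>p$, $mq\ge n$ and $w\in A_p\cap RH_{q/(q-p)}$, where $RH$ is the reverse Hölder class; or
* **(b)** $w=1$, $q=p$ and $mp>n$.

If $[w]_{A_p}\le M$, every $q\ge q_0(n,p,M)$ is admissible.

**Theorem B (estimate (2) under Sobolev hypotheses).** Let $r\ge0$ be an integer, and let $(r+1,q_1)$ and $(r+2,q_2)$ be admissible for $(p,w)$. Let $\Omega$ be a bounded Lipschitz domain whose local graph functions lie in $W^{r+3-1/q_2,\,q_2}$. Let $A\in W^{r+1,q_1}$ and $B\in W^{r+2,q_2}$ be $\gamma$-elliptic. Let $\lambda\in\mathbb R$, $f\in W^{r,p}_w$ and $\omega_0\in W^{r+2,p}_w$.

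Then every solution of (1) with $\omega-\omega_0\in D^s$ for some $s>1$ lies in $W^{r+2,p}_w$ and satisfies (2). The constant depends on $w$ only through its $A_p$ and reverse Hölder constants. If $\lambda$ is not an eigenvalue, the solution exists, is unique, and satisfies (2) without the term $\|\omega\|_{L^p_w}$.

Theorem B contains the main theorem of [MS]. It includes the critical cases $mq=n$, where the coefficients and the normal may be discontinuous. For example, $H^2$ regularity in $\mathbb R^3$ holds for $A\in W^{1,3}$, $B\in H^2$ and $\partial\Omega\in H^{5/2}$.

**Theorem C (sharpness).** Let $A=B=I$, with either boundary condition. Let $\Omega$ be a bounded domain of class $W^{2-1/t,t}$ for some $t>n$, for instance a $C^{1,1}$ domain. If $(r+2)p>n$, the following are equivalent:

1. $\partial\Omega$ is of class $W^{r+3-1/p,p}$;
2. $(L+1)^{-1}:W^{r,p}\to W^{r+2,p}$ is bounded;
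3. $(L+1)^{-1}C_c^\infty(\Omega)\subset W^{r+2,p}$.

Consequently, $(L+1)^{-1}:W^{r,p}_w\to W^{r+2,p}_w$ is bounded for all $p$ and all $w\in A_p$ if and only if $\partial\Omega\in C^{r+2,\alpha}$ for every $\alpha<1$.

In particular, $\|\nabla^2\omega\|$ cannot be added in Theorem A, even for $C^2$ domains.

The orders of differentiability of $A$ and $B$ are needed already for interior regularity. If $B=b(x_1)I$, then $b^{-1}e^1\wedge\dots\wedge e^k$ solves $L\omega=0$. If $A=a(x_1)I$ and $B=I$, so does $(\int^{x_1}a^{-1})\,e^2\wedge\dots\wedge e^{k+1}$. These forms lie in $W^{r+2,p}_{\rm loc}$ only if $b\in W^{r+2,p}_{\rm loc}$ and $a\in W^{r+1,p}_{\rm loc}$, respectively.

### Method

A fractal boundary cannot be flattened by a bi-Lipschitz map. A Reifenberg-flat one does admit a bi-Lipschitz *reflection*, and $d$ commutes with it. This turns boundary estimates into interior estimates for layered coefficients.

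Gluing local isometries goes back to Reifenberg and to Tukia–Väisälä [TV]; in the plane, bi-Lipschitz reflections are due to Ahlfors. Reflecting across a hyperplane to obtain layered coefficients is a device of Kim–Krylov and Dong–Kim. The parameter $\lambda$ is handled by Agmon's trick of adding a variable. Theorem C is modelled on a result of Maz'ya–Shaposhnikova for the Dirichlet Laplacian [MSh, Ch. 14].

## 2. Tools

Write $(u,v)=\int_\Omega\langle u,v\rangle$ and $\langle u\rangle_{q,\mathbb B}=(|\mathbb B|^{-1}\int_{\mathbb B}|u|^q)^{1/q}$. Besides standard facts about weights and Sobolev spaces, we use the following.

**(F1)** Let $\phi\in W^{1,2}(2\mathbb B)$ solve $\operatorname{div}(a\nabla\phi)=0$, where $a$ is bounded, measurable and Legendre elliptic. Then $\langle\nabla\phi\rangle_{q,\mathbb B}\le C\langle\nabla\phi\rangle_{2,2\mathbb B}$ for some $q>2$ [GM, Ch. 6]. If $a$ depends on one coordinate only, this holds with $q=\infty$ [CKV, LN].

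**(F2)** ([CP]; [Sh, §4.2].) Given $2<t<\infty$ and $C_0$, there is $\eta_0>0$ with the following property. Let $u\in L^2(4\mathbb B_0)$. Suppose that whenever $4\mathbb B\subset4\mathbb B_0$ there is $v$ with
$$\langle v\rangle_{2,2\mathbb B}\le\eta_0\langle u\rangle_{2,4\mathbb B},\qquad \sup_{2\mathbb B}|u-v|\le C_0\langle u\rangle_{2,4\mathbb B}.$$
Then $\langle u\rangle_{t,\mathbb B_0}\le C\langle u\rangle_{2,4\mathbb B_0}$.

**(F3)** [Gi, Remark 6.12]. If $t>2$ and $\langle u\rangle_{t,\mathbb B}\le C\langle u\rangle_{2,2\mathbb B}$ whenever $2\mathbb B\subset4\mathbb B_0$, then $\langle u\rangle_{t,\mathbb B_0}\le C'\langle u\rangle_{1,2\mathbb B_0}$.

**(F4)** [AM, Theorem 3.14]. Let $T$ be sublinear and bounded on $L^{p_0}(\mathbb R^n)$, where $1\le p_0<t$. Suppose $\langle Tf\rangle_{t,\mathbb B}\le C\langle Tf\rangle_{p_0,2\mathbb B}$ for all balls $\mathbb B$ and all $f\in L^\infty_c$ vanishing on $4\mathbb B$. Then $\|Tf\|_{L^p_w}\le C\|f\|_{L^p_w}$ for $f\in L^\infty_c$, $p_0<p<t$ and $w\in A_{p/p_0}\cap RH_{(t/p)'}$. The proof uses $w$ only through its constants in these two classes.

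**(F5)** [MW]. Let $1<a<b<\infty$ and $\alpha/n=1/a-1/b$. If $\sup_{\mathbb B}\langle v\rangle_{b,\mathbb B}\langle v^{-1}\rangle_{a',\mathbb B}<\infty$, the Riesz potential satisfies $\|vI_\alpha f\|_b\le C\|vf\|_a$.

**Pullbacks.** The identity $d\Phi^*u=\Phi^*du$ holds for Lipschitz $\Phi$ and smooth $u$. It also holds for bi-Lipschitz $\Phi$ when $u,du\in L^1_{\rm loc}$. In the latter case write $\Phi^*u=P\,(u\circ\Phi)$, where $P$ consists of minors of $D\Phi$, and define
$$\Phi^\sharp E=|\det D\Phi|\,P^{-\top}(E\circ\Phi)P^{-1}.$$
This field is elliptic, and a change of variables gives
$$\int\langle\Phi^\sharp E\,\Phi^*u,\Phi^*v\rangle=\int\langle Eu,v\rangle,\qquad \delta(\Phi^\sharp E\,\Phi^*u)=|\det D\Phi|\,P^{-\top}\big(\delta(Eu)\circ\Phi\big).\tag{4}$$

**Duality.** The substitution
$$(u,E)\mapsto(*Eu,\ *E^{-1}*^{-1})\tag{5}$$
exchanges $du$ and $\delta(Eu)$, up to signs and stars. It turns the condition $\nu\lrcorner Eu=0$ into the tangential condition. It preserves ellipticity and flatness, with constants $\gamma^3$ and $\varepsilon/\gamma^2$.

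## 3. Reflection across a Reifenberg-flat boundary

In this section $\Omega$ may be unbounded, $(\Omega,E)$ is $(\varepsilon,R)$-flat, and $\varepsilon$ is small in terms of $n$. By (3) and the Lebesgue density theorem, $|\partial\Omega|=0$. Put $\ell(x)=\operatorname{dist}(x,\partial\Omega)$. Let $\Sigma_{z,\rho}$ be the reflection in the hyperplane through $z$ normal to $e(z,\rho)$.

If $z,z'\in\partial\Omega$, $\mathbb B_{\rho'}(z')\subset\mathbb B_\rho(z)$ and $\rho\le R$, then
$$|e(z,\rho)-e(z',\rho')|\le8\varepsilon\rho/\rho',\qquad|\Sigma_{z,\rho}-\Sigma_{z',\rho'}|\le C\varepsilon\rho\ \text{ on }\mathbb B_{\rho'}(z').\tag{6}$$
To see this, call the two directions $e,e'$. By (3), $|(z'-z)\cdot e|\le\varepsilon\rho$. If $e\ne e'$, let $v=\frac{\rho'}2\frac{e'-e}{|e'-e|}$, so that $v\cdot e'=-v\cdot e=\rho'|e-e'|/4$. Either $v\cdot e'\le\varepsilon\rho'$, or $z'+v\in\Omega$ and hence $v\cdot e>-2\varepsilon\rho$. Both cases give the first bound, and the second follows from it.

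**Lemma 1.** There are $c=c(n)\in(0,1/8)$, an open set $V\supset\{\ell<cR\}$ and a $2$-Lipschitz involution $J:V\to V$ that fixes $\partial\Omega$ pointwise and exchanges $V\cap\Omega$ with $V\setminus\overline\Omega$. For $z\in\partial\Omega$, $\rho\le R$ and $x\in\mathbb B_{c\rho}(z)\setminus\overline\Omega$,
$$|J(x)-\Sigma_{z,\rho}(x)|+\ell(x)\,|DJ(x)-D\Sigma_{z,\rho}|\le C\varepsilon\rho.\tag{7}$$

*Proof.* Take a Whitney partition of unity $\{\eta_i\}$ of $\mathbb R^n\setminus\partial\Omega$ with bounded overlap, $\operatorname{supp}\eta_i\subset\mathbb B_{\ell_i/2}(x_i)$ and $|\nabla\eta_i|\le C/\ell_i$, where $\ell_i=\ell(x_i)$. Let $z_i$ be a boundary point nearest to $x_i$. On $\{\ell<R/8\}$ define
$$K=\sum_i\eta_i\,\Sigma_{z_i,2\ell_i}\ \text{ off }\partial\Omega,\qquad K=\mathrm{id}\ \text{ on }\partial\Omega.$$
If $\eta_i(x)\neq0$, then $\ell_i\approx\ell(x)$ and $x\in\mathbb B_{2\ell_i}(z_i)\subset\mathbb B_{7\ell(x)}(x)$. Apply (6) to each term of $K-\Sigma_{z,\rho}=\sum\eta_i(\Sigma_{z_i,2\ell_i}-\Sigma_{z,\rho})$. This proves (7) for $K$ on all of $\mathbb B_{\rho/8}(z)\setminus\partial\Omega$. On $\partial\Omega\cap\mathbb B_\rho(z)$ we have $|K-\Sigma_{z,\rho}|\le2\varepsilon\rho$.

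We claim that $K$ is $2$-bi-Lipschitz on $O=\{\ell<R/400\}$. Let $x\ne y$ in $O$, and let $z$ be a boundary point nearest to $x$.

* If $|x-y|\le\ell(x)/2$, integrate the derivative bound along $[x,y]$, with $\rho=16\ell(x)$.
* If $\ell(x)/2<|x-y|\le R/32$, use the bound on $K-\Sigma_{z,\rho}$ with $\rho=32|x-y|$.

In both cases $\big||Kx-Ky|-|x-y|\big|\le C\varepsilon|x-y|$. Taking $y=z$ gives $|Kx-x|\le3\ell(x)$ on $O$, which settles the remaining case $|x-y|>R/32$.

Next, $K$ exchanges the two sides. Let $x\in O\cap\Omega$, $\rho=16\ell(x)$ and $e=e(z,\rho)$. Since $\mathbb B_{\ell(x)}(x)\subset\Omega$, (3) gives $(x-z)\cdot e\ge\ell(x)-\varepsilon\rho$. Hence
$$(Kx-z)\cdot e\le-\ell(x)+C\varepsilon\rho<-\varepsilon\rho,$$
so $Kx\notin\overline\Omega$. The argument for exterior points is symmetric.

By invariance of domain, $K(O)$ is open. By the lower Lipschitz bound, it contains $\mathbb B_{R/800}(z)$ for every $z\in\partial\Omega$. Put $V=(O\setminus\Omega)\cup(K(O)\cap\Omega)$, with $J=K$ on the first set and $J=K^{-1}$ on the second. For $x,y$ on opposite sides, compare both with a boundary point on $[x,y]$ to get $|Jx-Jy|\le2|x-y|$. ∎

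**Lemma 2.** Let $1<s<\infty$. Suppose $u,du\in L^s(\Omega)$, $\nu\wedge u=0$, and $u$ has bounded support. Then there are $u_i\in C_c^\infty(\Omega)$ with $u_i\to u$ and $du_i\to du$ in $L^s$. Consequently, for bounded $\Omega$ and either boundary condition,
$$(du,v)=(u,\delta v)\qquad(u\in X^s,\ v\in Y^{s'}).\tag{8}$$

*Proof.* For small $\rho$, take a maximal $\rho$-separated set $\{z_i\}\subset\partial\Omega$. Take smooth $\eta_i\ge0$ supported in $\mathbb B_{3\rho}(z_i)$, with $|\nabla\eta_i|\le C/\rho$, $\sum\eta_i\le1$, and $\sum\eta_i=1$ on $\{\ell\le\rho\}$. Set
$$\Psi(x)=x+\theta\rho\sum_i\eta_i(x)\,e(z_i,\rho),$$
with $\theta=\theta(n)\le1$ so small that $|D\Psi-I|\le1/2$. This is a diffeomorphism of $\mathbb R^n$, equal to the identity on $\{\ell\ge3\rho\}$.

We claim that $\Psi(\overline\Omega)\subset\Omega$. This is clear at points with $\ell(x)>\rho$. If $x\in\overline\Omega$ and $\ell(x)\le\rho$, let $z$ be a nearest boundary point and $e=e(z,5\rho)$. By (3) and (6),
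$$(\Psi(x)-z)\cdot e\ge-5\varepsilon\rho+\theta\rho(1-40\varepsilon)>5\varepsilon\rho,$$
which proves the claim.

Thus $u_\rho=(\Psi^{-1})^*u^0$ has compact support in $\Omega$, and $du_\rho=(\Psi^{-1})^*(du)^0$. Moreover,
$$\|u_\rho-u\|_s+\|du_\rho-du\|_s\le C\big\||u|+|du|\big\|_{L^s(\Omega\cap\{\ell<3\rho\})}\to0.$$
Mollifying $u_\rho$ gives the approximation, and hence (8) in case (T). In case (N), approximate $*v$ instead. ∎

On $\Omega\cup V$, define the *odd extension* $\tilde u$ to be $u$ in $\Omega$ and $-J^*u$ outside. Define $\tilde E$ to be $E$ in $\Omega$ and $J^\sharp E$ outside. Then $\tilde E$ is $\gamma/C$-elliptic.

**Lemma 3.**

(a) Suppose $u$, $du$ and $h=\delta(Eu)$ lie in $L^s(\Omega)$, $1<s<\infty$, and $\nu\wedge u=0$. Then in $\Omega\cup V$ we have $d\tilde u=\widetilde{du}$. Also, $\delta(\tilde E\tilde u)$ is a function, equal to $h$ in $\Omega$ and bounded by $C|h\circ J|$ outside.

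(b) For $z_0\in\partial\Omega$, the field $\tilde E$ is $C\sqrt\varepsilon$-layered on every ball contained in $\mathbb B_{cR/9}(z_0)$.

*Proof.* (a) It suffices to work in $V$, where $\tilde u=u^0-J^*u^0$. The first identity follows at once. For $\psi\in C_c^\infty(V)$, (4) and $J\circ J=\mathrm{id}$ give
$$\int\langle\tilde E\tilde u,d\psi\rangle=(Eu,d\psi_1),\qquad\psi_1=(\psi-J^*\psi)|_\Omega.$$
Let $\pi=J$ on $V\cap\Omega$ and $\pi=\mathrm{id}$ on $V\setminus\Omega$. This map is Lipschitz, and $\psi_1^0=\psi-\pi^*\psi$ has compact support in $V$. Its exterior derivative is $d\psi-\pi^*d\psi=(d\psi_1)^0$, so $\nu\wedge\psi_1=0$. By Lemma 2 the integral equals $(h,\psi-J^*\psi)$. A change of variables finishes (a).

(b) Let the ball be $\mathbb B_{\rho'}(y)$. We may assume it is not contained in $\Omega$. Let $z$ be a boundary point nearest to $y$. Below, $Q$ is the orthogonal map induced on forms by $D\Sigma_{z,\rho}$.

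*Case $\ell(y)>8\rho'$.* Take $\rho=2\ell(y)/c$. By (7), $|DJ-D\Sigma_{z,\rho}|\le C\varepsilon$ on the ball. Also $J$ maps the ball into $\mathbb B_{2\rho'}(Jy)$, which lies in $\Omega$ because $\ell(Jy)\ge\ell(y)/2$. If $\zeta,\bar E$ are the data of $E$ on that ball, use $\zeta\circ J$ and $Q\bar EQ^\top$.

*Case $\ell(y)\le8\rho'$.* Take $\rho=9\rho'/c$, so that the ball lies in $\mathbb B_{c\rho}(z)$. Let $e,\zeta,\bar E$ be the data on $\mathbb B_\rho(z)$, normalised so that $z=0$, $e=e_n$ and $\zeta(0)=0$. Put $\theta=\sqrt\varepsilon\rho$ and $\zeta_-=-\zeta\circ J$. On $\mathbb B_{c\rho}\cap\{x_n\le-\theta\}$ we have $\ell\ge\theta/2$, so (7) gives
$$|DJ-D\Sigma_{z,\rho}|+|\nabla\zeta_--e_n|\le C\sqrt\varepsilon,\qquad|\zeta_--x_n|+|\zeta-x_n|\le C\varepsilon\rho.$$
Let $\chi(x_n)$ equal $1$ for $x_n\ge-\theta$ and $0$ for $x_n\le-2\theta$, with $|\chi'|\le2/\theta$. Then $\zeta_1=\chi\zeta+(1-\chi)\zeta_-$ satisfies $|\nabla\zeta_1-e_n|\le C\sqrt\varepsilon$.

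Let $\bar E_1(\tau)=\bar E(\tau)$ for $\tau>0$ and $\bar E_1(\tau)=Q\bar E(-\tau)Q^\top$ for $\tau\le0$. Then
$$|\tilde E-\bar E_1\circ\zeta_1|\le\begin{cases}|E-\bar E\circ\zeta|,&x_n>2\theta,\\ C\sqrt\varepsilon+|E-\bar E\circ\zeta|\circ J,&x_n<-2\theta.\end{cases}$$
The remaining slab has measure at most $C\sqrt\varepsilon\rho^n$. Integrating proves (b). ∎

## 4. The Maxwell operator

**Lemma 4.** Let $2<t<\infty$. There is $\varepsilon_1=\varepsilon_1(n,N,\gamma,t)>0$ such that the following holds. Let $E$ be $\gamma$-elliptic and $\varepsilon_1$-layered on every ball in $4\mathbb B_0$. If $u\in L^2(4\mathbb B_0)$, $du=0$ and $\delta(Eu)=0$, then $\langle u\rangle_{t,\mathbb B_0}\le C\langle u\rangle_{2,4\mathbb B_0}$.

*Proof.* Closed $0$-forms are constant, so assume the degree is positive. On any ball, the Hodge–Morrey decomposition [CDK] gives $u=d\phi$ with $\delta\phi=0$ and $\|\nabla\phi\|_2\le C\|u\|_2$. For all test forms $\psi$,
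$$\int\langle(E-\gamma)d\phi,d\psi\rangle+\gamma\langle\nabla\phi,\nabla\psi\rangle=0.$$
This system is Legendre elliptic. Hence both estimates of (F1) hold with $u$ in place of $\nabla\phi$, the second when $E$ depends on one coordinate. By covering, they hold for any fixed ratio of radii.

Let $4\mathbb B\subset4\mathbb B_0$, and take the data $e,\zeta,\bar E$ on $3\mathbb B$. Extend $\zeta(x)-x\cdot e$ to an $\varepsilon_1$-Lipschitz function on $\mathbb R^n$, and put $\Psi(x)=x+(\zeta(x)-x\cdot e)e$. Then $|D\Psi-I|\le\varepsilon_1$ and $\Psi\cdot e=\zeta$. So $E^\flat=\Psi^\sharp\big(\bar E(y\cdot e)\big)$ satisfies $\langle E-E^\flat\rangle_{1,3\mathbb B}\le C\varepsilon_1$.

By Lax–Milgram, there is $v$ in the $L^2$-closure of $dC_c^\infty(3\mathbb B)$ with $\delta(E^\flat v)=\delta((E^\flat-E)u)$. Hölder's inequality and the first estimate of (F1) give, for some $\theta>0$,
$$\langle v\rangle_{2,3\mathbb B}\le C\langle(E^\flat-E)u\rangle_{2,3\mathbb B}\le C\varepsilon_1^\theta\langle u\rangle_{2,4\mathbb B}.$$
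The form $u-v$ is closed and $\delta(E^\flat(u-v))=0$. By (4), the second estimate of (F1) applies to $(\Psi^{-1})^*(u-v)$. It gives $\sup_{2\mathbb B}|u-v|\le C\langle u\rangle_{2,4\mathbb B}$. Now apply (F2). ∎

**Lemma 5.** Let $2<t<\infty$, and let $(\Omega,E)$ be $(\varepsilon,R)$-flat with $\varepsilon\le\varepsilon(n,N,\gamma,t)$; $\Omega$ may be unbounded. There is $a=a(n)$ such that the following holds for every ball $\mathbb B$ of radius $\rho\le R/a$. Suppose $u\in L^2(\Omega\cap a\mathbb B)$ satisfies $du=0$ and $\delta(Eu)=0$. Suppose also that $d(u^0)=0$ or $\delta((Eu)^0)=0$ in $a\mathbb B$. Then
$$\langle u^0\rangle_{t,\mathbb B}\le C\langle u^0\rangle_{2,a\mathbb B}.$$

*Proof.* By (5) we may assume $d(u^0)=0$. If $4\mathbb B$ misses $\partial\Omega$, use Lemma 4.

Otherwise $\mathbb B\subset\mathbb B_0=\mathbb B_{5\rho}(z)$ for some $z\in\partial\Omega$. Multiply $u$ by a cutoff supported in $a\mathbb B$ and equal to $1$ on $8\mathbb B_0$, and take the odd extension. By Lemma 3 it satisfies the hypotheses of Lemma 4 on $4\mathbb B_0$, provided $a$ is large and $\varepsilon$ is small. ∎

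For $1<s<2$, let $\mathcal W_s$ be the set of pairs $(p,w)$ with $s<p<s'$ and $w\in A_{p/s}\cap RH_{(s'/p)'}$. For such pairs and bounded $\Omega$, Hölder's inequality gives
$$L^{s'}\subset L^p_w\subset L^s,\qquad w(\Omega)^{1/p}\|f\|_s\le C\|f\|_{L^p_w}.\tag{9}$$

**Proposition 6.** Let $1<s_0<2$ and $0\le j\le n-1$. Let $E_1$ act on $(j+1)$-forms and $E_0$ on $j$-forms. Suppose $\Omega$ is bounded and $(\Omega,E_1\oplus E_0)$ is $(\varepsilon,R)$-flat with $\varepsilon\le\varepsilon(n,N,\gamma,s_0)$. Let $(p,w)\in\mathcal W_{s_0}$, $\mu>0$ and $F,G\in L^p_w$. Then there is a unique $j$-form $\phi\in X^{s_0}$ with
$$E_1d\phi-F\in Y^{s_0},\qquad\delta(E_1d\phi-F)+\mu^2E_0\phi=\mu G.\tag{10}$$
With $C$ independent of $\mu$, it satisfies
$$\|d\phi\|_{L^p_w}+\mu\|\phi\|_{L^p_w}\le C\big(\|F\|_{L^p_w}+\|G\|_{L^p_w}\big).$$

*Proof.* Problem (10) means that
$$(E_1d\phi,d\psi)+\mu^2(E_0\phi,\psi)=(F,d\psi)+\mu(G,\psi)\tag{11}$$
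for all $\psi\in C_c^\infty(\Omega)$ in case (T), and all $\psi\in C_c^\infty(\mathbb R^n)$ in case (N). By (8) it then holds for all $\psi\in X^{s_0'}$.

Lax–Milgram on $X^2$ defines an operator $T(F,G)=(d\phi,\mu\phi)$, bounded on $L^2$ uniformly in $\mu$. Its adjoint is the same operator for $E_1^\top,E_0^\top$. We regard $T$ as acting on $\mathbb R^n$, by restriction and zero extension.

Put $t=2s_0'$ and $g=|T(F,G)|$. We claim that
$$\langle g\rangle_{t,\mathbb B}\le C\langle g\rangle_{1,2\mathbb B}\qquad\text{if $F$ and $G$ vanish on }4\mathbb B.\tag{12}$$
If the radius exceeds $\operatorname{diam}\Omega$, then either $\mathbb B$ misses $\Omega$ or $\phi=0$, so there is nothing to prove.

Otherwise, on $\Omega\times\mathbb R\ni(x,\tau)$ set
$$u=d_{x,\tau}(e^{i\mu\tau}\phi)=e^{i\mu\tau}(d\phi+i\mu\,d\tau\wedge\phi),\qquad\hat E(a+d\tau\wedge b)=E_1a+d\tau\wedge E_0b,$$
identifying $\mathbb C^N$ with $\mathbb R^{2N}$. The pair $(\Omega\times\mathbb R,\hat E)$ is $(C\varepsilon,R)$-flat, and $|u^0|=g(x)$. The form $u$ is closed, and in case (T) so is $u^0$.

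Take a real test form $\psi=\psi_1+d\tau\wedge\psi_0$ supported in $4\mathbb B\times\mathbb R$, and in case (T) also in $\Omega\times\mathbb R$. Integration by parts in $\tau$ gives
$$\int\langle\hat Eu,d_{x,\tau}\psi\rangle=\int e^{i\mu\tau}\big[(E_1d\phi,d\psi_1)+\mu^2(E_0\phi,\psi_1)-i\mu(E_0\phi,d\psi_0)\big]\,d\tau.$$
This vanishes, by (11) tested with $\psi_1$ and with $d\psi_0$. So Lemma 5 applies to $u$ in dimension $n+1$. Since $g$ does not depend on $\tau$, covering by small balls gives $\langle g\rangle_{t,\mathbb B'}\le C\langle g\rangle_{2,2\mathbb B'}$ whenever $2\mathbb B'\subset4\mathbb B$. Here $C$ depends also on $\operatorname{diam}\Omega/R$. Now (F3) gives (12).

By (F4) with $p_0=2$ and $w=1$, applied to each component, $T$ and $T^*$ are bounded on $L^{s_0'}$. Hence $T$ is bounded on $L^{s_0}$. By (F4) with $p_0=s_0$, it is bounded on $L^p_w$. Approximating $F,G$ by bounded forms gives existence and the estimate.

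For uniqueness, let $\phi\in X^{s_0}$ solve the homogeneous problem. Test (11) with the solution $\psi\in X^{s_0'}$ of the transposed problem with data $(0,G)$, where $G$ is bounded. This gives $(\phi,G)=0$, so $\phi=0$. ∎

## 5. Proof of Theorem A

By the reverse Hölder inequality, there is $\theta=\theta(n,p,M)>0$ such that $w^{1+\theta}\in A_p$ with controlled constant. For $s$ close to $1$, both $(p,w)$ and $(p,w^{1+\theta})$ therefore lie in $\mathcal W_s$. We use Proposition 6 with $s_0=(1+s)/2$. It applies to both weighted spaces, and to $L^q$ for $s_0<q<s_0'$.

**Part 1.** Let $\mu=\sqrt\lambda$. Solve successively for $\sigma,\omega\in X^p_w$:
$$B^\top d\sigma-f\in Y^p_w,\qquad\delta(B^\top d\sigma-f)+\lambda\sigma=0,\tag{13}$$
$$A\,d\omega\in Y^p_w,\qquad\delta(A\,d\omega)+\lambda B\omega=f-B^\top d\sigma.\tag{14}$$
Proposition 6 gives $\|d\sigma\|+\mu\|\sigma\|\le C\|f\|$, and then $\mu\|d\omega\|+\lambda\|\omega\|\le C\|f\|$. Equation (14) bounds $\delta(Ad\omega)$.

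Since $\delta Y^p_w\subset Y^p_w$, (14) shows that $B\omega\in Y^p_w$. Applying $\delta$ to (14) and using (13) gives $\delta(B\omega)=\sigma$. So $\omega\in D^p_w$ solves (1) with the stated bound.

Conversely, if $\omega\in D^{s_0}$ solves (1), then $\sigma=\delta(B\omega)$ and $\omega$ solve (13) and (14) in $L^{s_0}$. So the solution is unique.

**Part 2.** By Part 1, $S=(L+B)^{-1}$ acts boundedly and consistently on all the spaces above.

*$S$ is compact on $L^2$.* Let $f_i\rightharpoonup0$ and $u_i=Sf_i$. Then $u_i\rightharpoonup0$, while $du_i$ and $\delta(Bu_i)$ are bounded in $L^2$. By (5) we may assume $\nu\wedge u_i=0$.

Take $\chi\in C_c^\infty(\Omega\cup V)$ equal to $1$ on $\Omega$, and put $a_i=\chi\tilde u_i$ and $b_i=\chi\tilde B\tilde u_i$. By Lemma 3(a), $da_i$ and $\delta b_i$ are bounded in $L^2$. We use the Murat–Tartar div–curl argument. The Fourier transforms satisfy
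$$|\xi|^2\langle\hat a_i,\hat b_i\rangle=\langle\xi\wedge\hat a_i,\xi\wedge\hat b_i\rangle+\langle\xi\lrcorner\hat a_i,\xi\lrcorner\hat b_i\rangle.$$
So frequencies $|\xi|>\Lambda$ contribute $O(1/\Lambda)$ to $\int\langle a_i,b_i\rangle$. The other frequencies contribute $o(1)$, by dominated convergence. Hence $\int\langle a_i,b_i\rangle\to0$, and ellipticity gives $u_i\to0$ in $L^2$.

*$S$ is compact on the other spaces.* Let $\mathbb E_l$ average over dyadic cubes of side $2^{-l}$. On $\Omega$ these operators have finite rank. They are uniformly bounded on all our spaces and tend strongly to $I$ on $L^2$. Thus $\|(I-\mathbb E_l)S\|\to0$ on $L^2$.

By Riesz–Thorin, the same holds on $L^q$ for $s_0<q<s_0'$. By Stein–Weiss interpolation between $L^p$ and $L^p_{w^{1+\theta}}$, it holds on $L^p_w$, uniformly in $w$.

*Fredholm theory.* It follows that $\mathcal K=(L+\lambda B)S=I+(\lambda-1)BS$ has index zero on $L^{s'}$, $L^2$, $L^p_w$ and $L^s$. Let $Z_1\subset Z_2$ be two of these spaces. The inclusion is dense, so
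$$\ker_{Z_1}\mathcal K\subset\ker_{Z_2}\mathcal K,\qquad\ker_{Z_2^*}\mathcal K^*\subset\ker_{Z_1^*}\mathcal K^*.$$
Index zero forces equality in both inclusions. By (9), kernels and solvability conditions agree in all four spaces.

If $\omega\in D^s$ solves (1) with $f\in L^p_w$, there is therefore a solution in $D^p_w$, and it differs from $\omega$ by an element of the common kernel. So $\omega\in D^p_w$. The estimate follows from Part 1 and the identity $\omega=S(f+(1-\lambda)B\omega)$.

Finally, apply $I-\mathbb E_l$ to this identity. For $l$ large, independently of $w$, absorption gives
$$\|\omega\|_{L^p_w}\le C\|f\|_{L^p_w}+2\|\mathbb E_l\omega\|_{L^p_w}\le C\|f\|_{L^p_w}+C_l\,w(\Omega)^{1/p}\|\omega\|_s.$$
If $\lambda$ is not an eigenvalue, then $\|\omega\|_s\le C\|f\|_s$, and (9) gives $\|\omega\|_{L^p_w}\le C\|f\|_{L^p_w}$.

**Part 3.** By (8), $(L\omega,\omega)=(Ad\omega,d\omega)+\|\delta(B\omega)\|_2^2$ on $D^2$. So $\ker L=\mathcal H$, and $\mathcal H\subset D^{s'}$ by Part 2. By (8) again, $L(D^p_w)$ is orthogonal to $\mathcal H$. Index zero gives $L^p_w=L(D^p_w)\oplus\mathcal H$. Write $f=L\omega+h$ with $\omega\perp\mathcal H$, and take $\sigma=\delta(B\omega)$ and $\beta=Ad\omega$. ∎

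## 6. Proof of Theorem B

### Multipliers and charts

For $\kappa>m$ put
$$\mathcal S^m_\kappa=\{a\in L^\infty:\nabla^ia\in L^{\kappa/i}\text{ for }1\le i\le m\}.$$
On bounded Lipschitz domains, $\mathcal S^m_\kappa=L^\infty\cap W^{m,\kappa/m}$ by Gagliardo–Nirenberg. By the Leibniz and chain rules and Hölder's inequality, this class is an algebra and is closed under taking bounded matrix inverses. It is also preserved by composition with bi-Lipschitz diffeomorphisms $\Phi$ that have $D\Phi\in\mathcal S^{m-1}_\kappa$.

Let $(m,q)$ be admissible, and set
$$\kappa=mq\ge n,\qquad\frac1{p_i}=\frac1p-\frac i\kappa,\qquad w_i=w^{p_i/p}\qquad(0\le i\le m).$$
In case (a), the hypothesis on $w$ says that $\sup_{\mathbb B}\langle w^{1/p}\rangle_{p_m,\mathbb B}\langle w^{-1/p}\rangle_{p',\mathbb B}<\infty$. By Hölder's inequality, $w_i\in A_{p_i}$, and (F5) applies with $v=w^{1/p}$, $(a,b)=(p_i,p_{i+1})$ and $\alpha=n/\kappa\le1$.

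On a bounded Lipschitz domain, $I_1|f|\le CI_\alpha|f|$ and $|u|\le CI_1(|u|+|\nabla u|)$. Hence
$$I_1:L^{p_i}_{w_i}\to L^{p_{i+1}}_{w_{i+1}},\qquad W^{1,p_i}_{w_i}\subset L^{p_{i+1}}_{w_{i+1}}\qquad(0\le i<m).\tag{15}$$
In case (b), $p_m=\infty$, and (15) is the usual Sobolev embedding because $\kappa>n$. In both cases Hölder's inequality gives
$$\big\||\nabla^ia|\,|v|\big\|_{L^p_w}\le\|\nabla^ia\|_{\kappa/i}\,\|v\|_{L^{p_i}_{w_i}}.\tag{16}$$
So elements of $\mathcal S^m_\kappa$ are multipliers of $W^{l,p}_w$ for $l\le m$.

If $m\ge2$, the pair $(m-1,\kappa/(m-1))$ is admissible both for $(p,w)$ and for $(p_1,w_1)$.

Let $H=\{x_n>0\}$. Let $\varphi\in W^{m+1-1/q,q}(\mathbb R^{n-1})$ be a Lipschitz graph function, cut off to have compact support. We use the standard chart [MSh]
$$\Phi(x)=\big(x',\ \Lambda x_n+(\eta_{x_n}*\varphi)(x')\big),$$
where $\eta$ is a mollifier and the convolution is replaced by $\varphi$ for $x_n\le0$. For large $\Lambda$ this is a bi-Lipschitz map of $\mathbb R^n$. It is smooth in $H$ and maps $H$ onto the epigraph.

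Its derivatives of order $m+1$ are sums of terms $x_n^{-1}\psi_{x_n}*\nabla^m\varphi$ with $\psi\in C_c^\infty$ and $\int\psi=0$. Jensen's inequality and integration in $x_n$ bound their $L^q(H)$ norms by the $W^{1-1/q,q}$ seminorm of $\nabla^m\varphi$. Thus
$$\varphi\in\mathrm{Lip}\cap W^{m+1-1/q,q}\ \Longrightarrow\ D\Phi\in\mathcal S^m_{mq}\text{ on bounded parts of }H.\tag{17}$$

Bi-Lipschitz maps preserve the weight classes. By the chain rule and the multiplier property, $\Phi^*$ is locally an isomorphism from $W^{l,p}_w$ to $W^{l,p}_{w\circ\Phi}$ for $l\le m$. Also, $E\in\mathcal S^m_\kappa$ implies $\Phi^\sharp E\in\mathcal S^m_\kappa$.

Finally, $\mathcal S^1_\kappa\subset W^{1,n}$. By Poincaré's inequality, $E$ and $D\Phi$ have uniformly vanishing mean oscillation. Since $D\Phi$ is bounded, Morrey's inequality shows that $\Phi$, and hence $\varphi$, is within $o(\rho)$ of an affine map at scale $\rho$. So for every $\varepsilon$ the pair $(\Omega,E)$ is $(\varepsilon,R_\varepsilon)$-flat for some $R_\varepsilon>0$. Theorem A and Proposition 6 therefore apply for all exponents and all Muckenhoupt weights, with $s$ and $s_0$ arbitrarily close to $1$.

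### A weighted Gaffney inequality

**Proposition 7.** Let $m\ge1$, let $(m,q)$ be admissible, and put $\kappa=mq$. Suppose the charts of $\Omega$ satisfy $D\Phi\in\mathcal S^m_\kappa$, and $E\in\mathcal S^m_\kappa$ is elliptic. Let $u\in X^p_w$ be a form of any degree with $Eu\in Y^p_w$. If $g=du$ and $h=\delta(Eu)$ lie in $W^{m-1,p}_w$, then $u\in W^{m,p}_w$ and
$$\|u\|_{W^{m,p}_w}\le C\big(\|u\|_{L^p_w}+\|g\|_{W^{m-1,p}_w}+\|h\|_{W^{m-1,p}_w}\big).$$

*Proof.* Each membership below comes with the corresponding bound. By (5) we may assume (T). Degree $0$ is then trivial, so assume the degree is positive.

Multiplying $u$ by a cutoff $\chi$ replaces $g$ by $\chi g+d\chi\wedge u$ and $h$ by $\chi h-d\chi\lrcorner Eu$. A partition of unity, the charts and (4) lead, after rescaling, to the following *model situation*:

* $U$ is a smooth domain with $H\cap\mathbb B_3\subset U\subset H\cap\mathbb B_4$, and $E\in\mathcal S^m_\kappa(U)$;
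* $u$ vanishes outside $\mathbb B_1$, and $\nu\wedge u=0$.

Interior pieces are a special case. Steps 1 and 2 concern the model situation and assume only $u,g,h\in L^p_w$. Fix $s\in(1,n)$ with $L^p_w\subset L^s$.

*Step 1: higher integrability.* We show that for $1<p_*<\infty$ and $w_*\in A_{p_*}$,
$$\|u\|_{L^{p_*}_{w_*}(U)}\le C\,\big\|I_1(|u|+|g|+|h|)\big\|_{L^{p_*}_{w_*}(U)}.\tag{18}$$
Extend $u$, $Eu$, $g$ and $h$ oddly across $\partial H$. By the proof of Lemma 3(a) with the flat reflection, $d\tilde u=\tilde g$ and $\delta\widetilde{Eu}=\tilde h$. With $\mathcal N=(-\Delta)^{-1}$ the Newtonian potential, put
$$\phi=\delta\mathcal N\tilde u,\qquad a=\delta\mathcal N\tilde g,\qquad b=d\mathcal N\tilde h.$$
In $H$ we have $u=d\phi+a$, $h=\delta b$ and $|\phi|+|a|+|b|\le CI_1(|u|+|g|+|h|)$. The form $\phi\in W^{1,s}_{\rm loc}$ is odd, so $\nu\wedge\phi=0$ on $\partial H$.

Take $\chi\in C_c^\infty(\mathbb B_2)$ equal to $1$ on $\mathbb B_1$. Then $d(\chi\phi)=u-\chi a+d\chi\wedge\phi$. So $\chi\phi$ solves (10) in $U$ with
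$$E_1=E,\quad E_0=I,\quad\mu=1,\quad F=E(d\chi\wedge\phi-\chi a)+b,\quad G=\chi\phi.$$
Proposition 6 gives (18).

*Step 2: if also $|\nabla E||u|\in L^p_w$, then $\nabla u\in L^p_w$.* Fix $i<n$. For $0<y<1$, let $\Delta_y$ be the difference quotient of step $y$ in the direction $e_i$. Let $\mathcal A_y$ be the Steklov average with $\partial_i\mathcal A_y=\Delta_y$.

Put $\phi_y=e_i\lrcorner\mathcal A_yu$. Cartan's formula $\partial_i=d(e_i\lrcorner\,\cdot)+e_i\lrcorner d$, applied to the zero extension, shows that $\phi_y\in X^s$ and
$$d\phi_y=\Delta_yu-e_i\lrcorner\mathcal A_yg.$$
Since $\delta h=0$, we have $\Delta_yh=-\delta(e^i\wedge\mathcal A_yh)$. Applying $\Delta_y$ to $\delta(Eu)=h$ therefore gives $\delta(E\,d\phi_y-F_y)=0$, where
$$F_y=-E(e_i\lrcorner\mathcal A_yg)-(\Delta_yE)\,u(\cdot+ye_i)-e^i\wedge\mathcal A_yh.$$

By (18), $u\in L^{ns/(n-s)}$. Also $\nabla E\in L^n$. So as $y\to0$, $F_y$ converges in $L^s$ to
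$$F=-E(e_i\lrcorner g)-(\partial_iE)u-e^i\wedge h\in L^p_w.$$
By Proposition 6 in $L^s$, with $G=\phi_y$, the forms $\phi_y$ converge in $X^s$ to $\phi=e_i\lrcorner u$. The limit solves (10) with data $(F,\phi)$. By Proposition 6 in $L^p_w$, we get $\partial_iu=d\phi+e_i\lrcorner g\in L^p_w$.

For the normal derivative, the equations give
$$\partial_n(e^n\wedge u)=g-\sum_{i<n}e^i\wedge\partial_iu,\qquad\partial_n(e_n\lrcorner Eu)=-h-\sum_{i<n}e_i\lrcorner\partial_i(Eu).$$
The matrix $\Gamma\xi=e_n\lrcorner(e^n\wedge\xi)+e^n\wedge(e_n\lrcorner E\xi)$ is block triangular with elliptic diagonal blocks. So $\Gamma^{-1}$ is bounded, and $|\nabla\Gamma^{-1}|\le C|\nabla E|$. All first derivatives of $\Gamma u$ are now controlled, and the product rule for $u=\Gamma^{-1}(\Gamma u)$ gives
$$|\nabla u|\le C\Big(\sum_{i<n}|\partial_iu|+|g|+|h|+|\nabla E||u|\Big).\tag{19}$$
The derivation of (19) does not use the boundary condition.

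*Step 3: induction on $m$.* Let $m=1$. In case (a), (18) and (15) give $u\in L^{p_1}_{w_1}$. In case (b), apply case (a) with an exponent $\tilde p\in(n,p)$ to get $u\in W^{1,\tilde p}\subset L^\infty$. In both cases $|\nabla E||u|\in L^p_w$ by (16), and Step 2 applies.

Let $m\ge2$. By (18), (15) and a partition of unity, $u\in L^{p_1}_{w_1}(\Omega)$. By (15), $g,h\in W^{m-2,p_1}_{w_1}$. The induction hypothesis gives
$$u\in W^{m-1,p_1}_{w_1}\subset W^{m-1,p}_w.$$
So localisation keeps $g,h$ in $W^{m-1,p}_w$, and we may pass to the model situation. By (15) and (16),
$$Z=\sum_{i=1}^m|\nabla^iE|\,|\nabla^{m-i}u|\in L^p_w.$$

For $|\beta|=m-1$, the form $v=\partial^\beta u$ satisfies
$$dv=\partial^\beta g,\qquad|\delta(Ev)|\le|\partial^\beta h|+CZ,\qquad|\nabla E||v|\le Z.$$
If $\beta_n=0$, then $\nu\wedge v=0$, because tangential derivatives commute with zero extension. Step 2 then gives $\nabla v\in L^p_w$. The remaining $\beta$ follow by induction on $\beta_n$, applying (19) to $v$. ∎

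### Conclusion of the proof

By the multiplier property, $L+\lambda B$ maps $W^{r+2,p}_w$ to $W^{r,p}_w$. So we may assume $\omega_0=0$. Theorem A gives $\omega\in D^p_w$ with its estimate. It also gives existence, uniqueness and the bound on $\|\omega\|_{L^p_w}$ when $\lambda$ is not an eigenvalue.

Proposition 7 is available for $E\in\{I,B,B^\top\}$ and $m\le r+2$, with $\kappa=(r+2)q_2$. It is available for $E=A$ and $m\le r+1$, with $\kappa=\min\{(r+1)q_1,(r+2)q_2\}$.

Put $\sigma=\delta(B\omega)$ and $f_1=f-\lambda B\omega$. We prove $\omega\in W^{l+2,p}_w$ for $l=0,\dots,r$ in turn. At stage $l$ we know that $f_1\in W^{l,p}_w$.

First, $d\sigma\in W^{l,p}_w$. For $l=0$ this is known. For $l\ge1$, note that $d\sigma\in X^p_w$ is closed, and that $B^\top d\sigma-f_1=-\delta(Ad\omega)\in Y^p_w$ is coclosed. Apply Proposition 7 with $E=B^\top$ and $m=l$, to $d\sigma$ in case (T) and to $d\sigma-B^{-\top}f_1$ in case (N).

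It follows that $\delta(Ad\omega)\in W^{l,p}_w$ as well. Now apply Proposition 7 three more times:

* to $d\omega$ with $E=A$, giving $d\omega\in W^{l+1,p}_w$;
* to $\sigma$ with $E=I$, giving $\sigma\in W^{l+1,p}_w$;
* to $\omega$ with $E=B$, giving $\omega\in W^{l+2,p}_w$.

The accompanying bounds give (2). ∎

**Remark.** Under the hypotheses of [MS], the flatness scales depend on $A,B$ only through their norms, and so does the constant in (2), apart from $\gamma$. Variational solutions are also covered. Let $\omega\in W^{1,2}$ be one, with $f\in L^2$ and $\omega_0=0$. Then $\omega'=S(f+(1-\lambda)B\omega)\in D^2\subset W^{1,2}$. Testing both equations with $v=\omega-\omega'$ gives
$$(Adv,dv)+\|\delta(Bv)\|_2^2+(Bv,v)=0,$$
so $\omega=\omega'\in D^2$.

## 7. Proof of Theorem C

Theorem B gives $1\Rightarrow2$, and $2\Rightarrow3$ is trivial. Assume 3. By the Hodge star we may assume (T), and we may take $N=1$. Put $m=r+2$ and $S=(L+1)^{-1}$, and fix $z\in\partial\Omega$. By (17) and Proposition 7 in case (b), $X^t\cap Y^t\subset W^{1,t}\subset C(\overline\Omega)$ continuously.

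*Step 1: solutions take every permitted value at $z$.* Let $u\in W^{1,t}$ with $\nu\wedge u=0$. For $\lambda=\mu^2\ge1$ put $u_\lambda=\lambda(L+\lambda)^{-1}u\in D^t$ and $\sigma=\delta u_\lambda$. By (13), $\delta d\sigma+\lambda\sigma=\lambda\,\delta u$. So Proposition 6 gives
$$\|d\sigma\|_t+\mu\|\sigma\|_t\le C\mu\|\delta u\|_t.$$
The form $\phi=u_\lambda-u+\lambda^{-1}d\sigma\in X^t$ solves $\delta(d\phi+du)+\lambda\phi=0$. So
$$\|d\phi\|_t+\mu\|\phi\|_t\le C\|du\|_t.$$

Thus $u_\lambda\to u$ in $L^t$ as $\lambda\to\infty$, while $du_\lambda$ and $\delta u_\lambda$ stay bounded in $L^t$. Hence $u_\lambda$ is bounded in $W^{1,t}$ and converges to $u$ uniformly. Approximating $(L+1)u_\lambda$ in $L^t$ by test forms shows that $u$ is a uniform limit of elements of $S(C_c^\infty(\Omega))$.

For a chart $\Phi$ at $z$ and a suitable cutoff $\chi$, the $1$-form $(\Phi^{-1})^*(\chi e^n)$ lies in $W^{1,t}$, satisfies the tangential condition, and is a nonzero multiple of $\nu$ at $z$. Wedging it with constant forms produces $u$ with any value $\nu(z)\wedge\xi$. The set $\{(Sf)(z):f\in C_c^\infty(\Omega)\}$ is a finite-dimensional vector space, so it is closed. It therefore contains all these values.

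*Step 2: recovering the normal.* Choose coordinates in which $\Omega=\{x_n>\varphi(x')\}$ near $z$, with $\varphi\in C^1$ and $\nabla\varphi(z')=0$. For each $i<n$, choose $I\subset\{1,\dots,n-1\}\setminus\{i\}$ with $|I|=k-1$, and put $\xi_i=e^n\wedge e^I$. By Step 1 and assumption 3, there is $\omega_i\in W^{m,p}\cap C(\overline\Omega)$ with $\nu\wedge\omega_i=0$ and $\omega_i(z)=\xi_i$.

Pair the boundary identity $(e^n-d\varphi)\wedge\omega_i=0$ with $e^i\wedge\xi_i$. This gives
$$\sum_{l<n}\langle e^l\wedge\omega_i,\,e^i\wedge\xi_i\rangle\,\partial_l\varphi=\langle e^n\wedge\omega_i,\,e^i\wedge\xi_i\rangle\qquad(i<n).$$
The matrix of this system is the identity at $z$. Hence, near $z$,
$$\nabla\varphi(x')=\Theta(x',\varphi(x')),$$
where $\Theta$ is continuous and belongs to $\mathcal S^m_\kappa$ with $\kappa=mp$.

*Step 3: bootstrap.* Let $\Phi$ be the chart built from $\varphi$. Suppose $1\le j\le m$ and $D\Phi\in\mathcal S^{j-1}_\kappa$ near $(z',0)$. This holds for $j=1$, since $D\Phi$ is bounded.

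Then $\Theta\circ\Phi\in\mathcal S^j_\kappa\subset W^{j,\kappa/j}$, and its trace on $\partial H$ is $\nabla\varphi$. So $\varphi\in W^{j+1-j/\kappa,\,\kappa/j}$ near $z'$. By (17), $D\Phi\in\mathcal S^j_\kappa$ on a smaller neighbourhood. At $j=m$ we obtain $\varphi\in W^{r+3-1/p,p}$, which is statement 1.

The last assertion of Theorem C follows from this equivalence for large $p$, Theorem B, and the local identity
$$\bigcap_{1<q<\infty}W^{r+3-1/q,q}=\bigcap_{\alpha<1}C^{r+2,\alpha}.\qquad∎$$
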